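\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\mathrm{Vol}}

\title[How large is the metric polytope?]{How large is the metric polytope?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The metrics on $n$ points with diameter at most $2$ form a polytope $\M_n$.
Kozma, Meyerovitch, Peled, and Samotij used entropy methods to prove that
\[
  (1/6-o(1))n^{3/2}\le\log\vol(\M_n)\le O(n^{3/2}).
\]
We give a short geometric proof of this theorem. It uses only the formula for
the volume of a pyramid and the Brunn--Minkowski inequality. The same argument
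shows that, in a uniformly sampled element of $\M_n$, a given distance is less
than one with probability $\Theta(n^{-1/2})$, which answers a question of these
authors, and that with high probability all distances are at least
$1-O(n^{-1/2}\log n)$, which improves their bound of $1-n^{-1/30}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$ and put $N:=\binom n2$. Listing the pairwise distances
turns a metric on $\{1,\dotsc,n\}$ into a vector $(d_{ij})\in\R^N$, indexed by
unordered pairs. Up to a null set, the metrics of diameter at most two fill the
\emph{metric polytope}
\[
  \M_n:=\big\{(d_{ij})\in[0,2]^N : d_{ij}\le d_{ik}+d_{jk}
  \text{ for all distinct } i,j,k\big\}.
\]
Numbers in $[1,2]$ never violate a triangle inequality, so
$[1,2]^N\subseteq\M_n\subseteq[0,2]^N$ and
\begin{equation}\label{eq:trivial}
  0\le\log\vol(\M_n)\le N\log2.
\end{equation}
Kozma, Meyerovitch, Peled, and Samotij~\cite[Theorem~1.2]{KMPS} showed that the
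smaller cube is much nearer the truth, and they found the order of magnitude of
the correction. Our purpose is to give a simple proof of their theorem.

\begin{thm}\label{thm:volume}
As $n\to\infty$,
\[
  \exp\big((1/6-o(1))n^{3/2}\big)\le\vol(\M_n)\le\exp\big(18n^{3/2}\big).
\]
The upper bound holds for every $n\ge2$.
\end{thm}

The proof also sharpens what is known about a typical metric space. Throughout,
$\P$ and $\E$ refer to a uniformly sampled $d\in\M_n$, and
\[
  p:=\P(d_{12}<1).
\]
It was shown in~\cite[Proposition~4.5]{KMPS} that
$c/(\sqrt n\log(n+1))\le p\le C/\sqrt n$, and Section~7.1 there asks whether
the logarithm can be removed. It can.

\begin{thm}\label{thm:p}
As $n\to\infty$, we have $1/12-o(1)\le p\sqrt n\le 9$.
\end{thm}

The second main result of~\cite{KMPS}, Theorem~1.3 there, states that
$\P(\min_{i,j}d_{ij}\le1-n^{-c})\le Cn^{-c}$ for some $C,c>0$; it is proved
with $c=1/30$. The following bound implies this for every $c<1/2$.

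\begin{thm}\label{thm:min}
For all $n\ge2$ and $t\ge0$,
\[
  \P\Big(\min_{i,j}d_{ij}\le1-t\Big)\le5n^{3/2}\exp\big(-t\sqrt n/26\big).
\]
In particular, $\min_{i,j}d_{ij}>1-65n^{-1/2}\log n$ with probability at least
$1-5/n$.
\end{thm}

\subsection*{Reader's guide}
Section~\ref{sec:chords} contains the geometry and Section~\ref{sec:tail} turns
it into estimates for a single distance. Theorems~\ref{thm:volume}
and~\ref{thm:p} are deduced in Section~\ref{sec:volume} and
Theorem~\ref{thm:min} in Section~\ref{sec:min}. The only results we quote in
the proofs are the two classical facts of Section~\ref{sec:facts}. Statement
numbers in~\cite{KMPS} are those of the arXiv version.

\subsection*{Related work and sources of ideas}
To our knowledge, the proof in~\cite{KMPS} is the only previous proof of the
upper bound $O(n^{3/2})$ on $\log\vol(\M_n)$. The method of hypergraph
containers gives $n^{11/6+o(1)}$, as shown by Balogh and Wagner~\cite{BW}, and
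$O(n^{3/2}\log^3n)$, by an argument obtained jointly with Morris
in~\cite[Section~6.3]{KMPS}; see also~\cite{FHSU}. Mubayi and Terry~\cite{MT}
counted metrics with bounded integer distances.

The proof in~\cite{KMPS} makes the sides of a triangle almost independent by
conditioning on other distances. It then bounds the entropy of a product
measure that is almost supported on $\M_3$, using a delicate general theorem
(Theorem~3.1 there), and solves a recursion for conditional entropies. The
estimate on $p$ comes afterwards. We estimate $p$ first, directly, and need
none of these steps.

We do keep one guiding idea of~\cite{KMPS}: the sides of a triangle should
range over a box that almost fits in $\M_3$, and the best such box is
$[1,2]^3$. The two linear identities in the proof of Proposition~\ref{prop:p}
are a variant of Gilboa's argument for the latter
fact~\cite[Lemma~3.4]{KMPS}. In the lower bound, the construction and the
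constant $1/6$ are due to Elboim~\cite[Section~4.2]{KMPS}; we only replace his
use of the Local Lemma with a direct comparison. Deriving exponential tails
from log-concavity is a standard device, and so is the use of Jensen's
inequality in Section~\ref{sec:upper}, which is a case of the Gibbs variational
principle.

\subsection{Proof outline}
Once all other distances are fixed, $d_{ij}$ ranges over an interval
$[a_{ij},b_{ij}]$, which we call its \emph{chord}. The upper bound is proved in
three steps.

\subsubsection*{Step I (pyramids)}
Cutting $\M_n$ into pyramids with apex $(2,\dotsc,2)$ gives the exact ratio
between the volume of $\M_n$ and that of a facet on which a triangle inequality
is tight. We read off two consequences. Chords have mean length at least one,
and the three chords of a triangle nearly obey the triangle inequality:
$b_{12}\le a_{13}+a_{23}$ up to an error of mean $O(n^{-1/2})$.

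\subsubsection*{Step II (three intervals)}
Three such intervals in $[0,2]$ have little room to extend below~$1$. A linear
computation gives $p=O(n^{-1/2})$.

\subsubsection*{Step III (log-concavity)}
As $\M_n$ is convex, the distribution function of $d_{12}$ is log-concave. This
makes it decay exponentially, at scale $p$, to the left of~$1$. Both
$\log\vol(\M_n)\le4Np$ and the bound on the shortest distance follow.

\section{Facets and chords}\label{sec:chords}

In this section $n\ge4$. We write $V:=\vol(\M_n)$ and $x^+:=\max\{x,0\}$.

\subsection{Two classical facts}\label{sec:facts}
Both may be found in~\cite[Sections~5.1 and~7.1]{Sch}.

\begin{fact}[Decomposition into pyramids]\label{fact:pyramid}
Let $P\subseteq\R^N$ be a convex polytope with non-empty interior and let
$v\in P$. Then
$\vol(P)=\frac1N\sum_\Gamma h_\Gamma\vol_{N-1}(\Gamma)$, where $\Gamma$ runs
over the facets of $P$ and $h_\Gamma$ is the distance from $v$ to the
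hyperplane containing $\Gamma$.
\end{fact}

\begin{fact}[Brunn--Minkowski inequality]\label{fact:BM}
If $K,L\subseteq\R^N$ are non-empty, compact, and convex and $0<\theta<1$, then
\[
  \vol\big((1-\theta)K+\theta L\big)\ge\vol(K)^{1-\theta}\vol(L)^\theta.
\]
\end{fact}

\subsection{The size of a facet}
The triangle inequalities imply $d_{ij}\ge0$. Hence $\M_n$ is cut out by the
$N$ inequalities $d_{ij}\le2$ and the $N(n-2)$ triangle inequalities. Call the
sets $\M_n\cap\{d_{ij}=d_{ik}+d_{jk}\}$ the \emph{triangle facets}. They lie in
distinct hyperplanes and, by relabelling the points, they are all congruent.
Denote their common $(N-1)$-dimensional volume by $\sqrt3A$. The unit normal of
a triangle facet has entries $\pm1/\sqrt3$ in the coordinates $ij$, $ik$, and
$jk$. Therefore, \emph{deleting any one of these three coordinates projects the
facet onto a set of volume $A$}.

\begin{lem}\label{lem:facet}
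We have $V=2(n-2)A$.
\end{lem}

\begin{proof}
Apply Fact~\ref{fact:pyramid} with $v=(2,\dotsc,2)$. This point lies on every
hyperplane $d_{ij}=2$ and is at distance $2/\sqrt3$ from every hyperplane
$d_{ij}=d_{ik}+d_{jk}$. Thus
\[
  V=\frac1N\cdot N(n-2)\cdot\frac2{\sqrt3}\cdot\sqrt3A.\qedhere
\]
\end{proof}

\subsection{The length of a chord}
For $d\in\M_n$, define
\[
  a_{ij}:=\max_{k\ne i,j}|d_{ik}-d_{jk}|,\qquad
  b_{ij}:=\min\Big\{2,\ \min_{k\ne i,j}(d_{ik}+d_{jk})\Big\}.
\]
Changing only the coordinate $d_{ij}$ keeps $d$ in $\M_n$ precisely when the
new value lies in $[a_{ij},b_{ij}]$. So, given all the other distances,
$d_{ij}$ is uniformly distributed on this interval, which almost surely has
positive length.

\begin{lem}\label{lem:long}
The density of $d_{12}$ is at most one, and $\E[b_{12}-a_{12}]\ge1$.
\end{lem}

\begin{proof}
Let $S\subseteq\R^{N-1}$ be the projection of $\M_n$ obtained by deleting the
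coordinate $d_{12}$. Above each point of $S$, the lower end of the chord
satisfies $d_{12}=\pm(d_{1k}-d_{2k})$ for some $k\ge3$ and some sign. Hence $S$
is covered by the projections of $2(n-2)$ triangle facets, and
Lemma~\ref{lem:facet} gives
\begin{equation}\label{eq:shadow}
  \vol_{N-1}(S)\le2(n-2)A=V.
\end{equation}
Every slice $\M_n\cap\{d_{12}=x\}$ projects isometrically into $S$, which
proves the first assertion. For the second, regard $w:=b_{12}-a_{12}$ as a
function on $S$. Then $\int_Sw=V$, so by the Cauchy--Schwarz inequality,
\[
  \E[w]=\frac1V\int_Sw^2\ge\frac{V}{\vol_{N-1}(S)}\ge1.\qedhere
\]
\end{proof}

\subsection{The chords of a triangle}
If $b_{12}$ exceeds $a_{13}+a_{23}$, there are many ways to move the point $3$
to a position between $1$ and $2$, and each of them produces a point of a
triangle facet. Since the facets are small, the excess must usually be small.

\begin{lem}\label{lem:excess}
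We have $\E\big[(b_{12}-a_{13}-a_{23})^+\big]\le\sqrt{8/(n-2)}$.
\end{lem}

\begin{proof}
Let $Z\subseteq\R^{N-3}$ be the projection of $\M_n$ obtained by deleting
$d_{12}$, $d_{13}$, and $d_{23}$. Define the following functions on $Z$:
\begin{gather*}
  \alpha:=\max_{k\ge4}|d_{1k}-d_{3k}|,\qquad
  \beta:=\max_{k\ge4}|d_{2k}-d_{3k}|,\\
  \gamma:=\min\Big\{2,\ \min_{k\ge4}(d_{1k}+d_{2k})\Big\},\qquad
  s:=(\gamma-\alpha-\beta)^+.
\end{gather*}
On $\M_n$ we have $\alpha\le a_{13}$, $\beta\le a_{23}$, and
$\gamma\ge b_{12}$, so it is enough to prove that $\E[s^2]\le8/(n-2)$.

Fix a point of $Z$ and suppose that
\begin{equation}\label{eq:xy}
  x\ge\alpha,\qquad y\ge\beta,\qquad x+y\le\gamma.
\end{equation}
We claim that setting $(d_{13},d_{23},d_{12}):=(x,y,x+y)$ gives an element of
$\M_n$. These three numbers lie in $[0,2]$ and satisfy the triangle
inequalities among themselves. The only other triangles affected are
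$\{1,2,k\}$, $\{1,3,k\}$, and $\{2,3,k\}$ with $k\ge4$, and for these
\begin{align*}
  |d_{1k}-d_{2k}|&\le x+y\le d_{1k}+d_{2k},\\
  |d_{1k}-d_{3k}|&\le x\le d_{1k}+d_{2k}-y\le d_{1k}+d_{3k},\\
  |d_{2k}-d_{3k}|&\le y\le d_{1k}+d_{2k}-x\le d_{2k}+d_{3k},
\end{align*}
all by~\eqref{eq:xy}. This proves the claim.

The element just constructed lies on the facet $d_{12}=d_{13}+d_{23}$, and the
solutions $(x,y)$ of~\eqref{eq:xy} form a set of area $s^2/2$. Projecting this
facet along the coordinate $d_{12}$, we find that $A\ge\int_Zs^2/2$. Each fibre
of $\M_n$ over $Z$ lies in $[0,2]^3$, so by Lemma~\ref{lem:facet},
\[
  \E[s^2]\le\frac8V\int_Zs^2\le\frac{16A}{V}=\frac8{n-2}.\qedhere
\]
\end{proof}

\section{The lower tail of a single distance}\label{sec:tail}

\subsection{Distances shorter than one}
We now combine Lemmas~\ref{lem:long} and~\ref{lem:excess}.

\begin{prop}\label{prop:p}
For every $n\ge2$, we have $p\le9/\sqrt n$.
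\end{prop}

\begin{proof}
We may assume that $n>81$. Denote the pairs $12$, $13$, $23$ by $e$, $f$, $g$.
Let $W$ be the total length of their three chords and put
\[
  \Delta_e:=b_e-a_f-a_g,\qquad\Delta_f:=b_f-a_e-a_g,\qquad
  \Delta_g:=b_g-a_e-a_f,
\]
and $D:=\Delta_e^++\Delta_f^++\Delta_g^+$. Expanding the definitions gives
\begin{align*}
  W&=a_e+b_e+\Delta_f+\Delta_g\le a_e+b_e+D,\\
  2W&=b_e+b_f+b_g+\Delta_e+\Delta_f+\Delta_g\le6+D.
\end{align*}
Hence $W-D\le\min\{a_e+b_e,3\}$, that is,
\begin{equation}\label{eq:linear}
  (3-a_e-b_e)^+\le3-W+D.
\end{equation}

Next, a uniform point of an interval $[a,b]\subseteq[0,2]$ is less than one
with probability at most $(3-a-b)^+$. This is clear if $a\ge1$ or $b\le1$, and
otherwise
\[
  \frac{1-a}{b-a}\le\frac{(1-a)+(2-b)}{(b-a)+(2-b)}
  =\frac{3-a-b}{2-a}\le3-a-b.
\]
Conditioning on all distances other than $d_e$, we thus obtain
$p\le\E[(3-a_e-b_e)^+]$. By symmetry, Lemma~\ref{lem:long} gives $\E[W]\ge3$
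and Lemma~\ref{lem:excess} applies to each term of $D$. Taking expectations
in~\eqref{eq:linear} now yields
\[
  p\le\E[D]\le3\sqrt{\frac8{n-2}}\le\frac9{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Exponential decay}
Note that $p>0$, because $[1/2,1]^N\subseteq\M_n$.

\begin{prop}\label{prop:decay}
If $n\ge4$ and $p\le1/2$, then, for every $t\ge0$,
\[
  \P(d_{12}\le1-t)\le p\cdot2^{-t/(2p)}.
\]
\end{prop}

\begin{proof}
For $x>0$, let $K_x:=\M_n\cap\{d_{12}\le x\}$ and
$F(x):=\P(d_{12}\le x)>0$. By convexity of $\M_n$, we have
$(1-\theta)K_x+\theta K_y\subseteq K_{(1-\theta)x+\theta y}$ for $0<\theta<1$.
Fact~\ref{fact:BM} then shows that $\log F$ is concave on $(0,\infty)$.

Since $d_{12}\le2$ and its density is at most one (Lemma~\ref{lem:long}),
\[
  F(1+2p)\ge1-(1-2p)=2F(1).
\]
So $\log F$ has average slope at least $(\log2)/(2p)$ on $[1,1+2p]$. By
concavity, the same is true on $[1-t,1]$ whenever $0<t<1$, which is the
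assertion. For $t=0$ and for $t\ge1$ there is nothing to prove.
\end{proof}

\section{The volume of the metric polytope}\label{sec:volume}

\subsection{Lower bound}\label{sec:lower}
Let $n$ be large and put $\delta:=1/(2\sqrt n)$. We start with the cube
$Q_0:=[1-\delta,2]^N$ and impose the constraints one triangle at a time. List
the triples of points as $T_1,\dotsc,T_m$, where $m:=\binom n3$, and let $Q_j$
be the set of vectors in $Q_0$ that satisfy all triangle inequalities on
$T_1,\dotsc,T_j$. Thus $Q_m\subseteq\M_n$.

Fix $j\ge1$ and all coordinates except the three sides of $T_j$, and suppose
that the resulting fibre of $Q_{j-1}$ is non-empty. Every earlier triangle
shares at most one side with $T_j$, and its other two sides
$u,v\in[1-\delta,2]$ satisfy $|u-v|\le1+\delta$ and $u+v\ge2-2\delta$.
Therefore the fibre contains $[1+\delta,2-2\delta]^3$ and has volume at least
$(1-3\delta)^3$. On the other hand, each of the three inequalities on $T_j$
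cuts from $[1-\delta,2]^3$ a corner simplex of volume $(2\delta)^3/6$, so the
fibre loses volume at most $4\delta^3$ when they are imposed. Integrating over
the fibres,
\[
  \vol(Q_j)\ge(1-q)\vol(Q_{j-1}),\quad\text{where}\quad
  q:=\frac{4\delta^3}{(1-3\delta)^3}=\frac{1+o(1)}{2n^{3/2}}.
\]
Consequently,
\[
  \log\vol(\M_n)\ge N\log(1+\delta)+m\log(1-q)
  =\Big(\frac14-\frac1{12}+o(1)\Big)n^{3/2},
\]
which is the lower bound in Theorem~\ref{thm:volume}.\qed

\subsection{Upper bound}\label{sec:upper}
It remains to bound the volume in terms of $p$.

\begin{prop}\label{prop:volume}
For every $n\ge4$, we have $\log\vol(\M_n)\le4Np$.
\end{prop}

\begin{proof}
By~\eqref{eq:trivial}, we may assume that $p\le1/2$. Integrating the bound of
Proposition~\ref{prop:decay} over $t\ge0$ gives
$\E[(1-d_{12})^+]\le2p^2/\log2\le3p^2$. Hence the function
$\Phi(d):=p^{-1}\sum_{i<j}(1-d_{ij})^+$ has mean at most $3Np$. By Jensen's
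inequality,
\[
  \vol(\M_n)\,e^{-3Np}\le\int_{\M_n}e^{-\Phi}
  \le\bigg(\int_{-\infty}^2e^{-(1-x)^+/p}\,dx\bigg)^N=(1+p)^N,
\]
and the right-hand side is at most $e^{Np}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:volume} and~\ref{thm:p}]
For $n\ge4$, Propositions~\ref{prop:volume} and~\ref{prop:p} give
\[
  \log\vol(\M_n)\le2n^2p\le18n^{3/2},
\]
and for $n\le3$ the upper bound follows from~\eqref{eq:trivial}. Together with
Section~\ref{sec:lower}, this proves Theorem~\ref{thm:volume}. Inserting the
lower bound on the volume into the same display gives
$1/6-o(1)\le2p\sqrt n\le18$, which is Theorem~\ref{thm:p}.
\end{proof}

\section{The shortest distance}\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
We may assume that $t\le1$. We may then also assume that $n\ge324$, since
otherwise the claimed bound exceeds one. Now $p\le9/\sqrt n\le1/2$ by
Proposition~\ref{prop:p}, so Proposition~\ref{prop:decay} and the union bound
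give
\[
  \P\Big(\min_{i,j}d_{ij}\le1-t\Big)\le Np\cdot2^{-t/(2p)}
  \le\frac92n^{3/2}\cdot2^{-t\sqrt n/18}.
\]
Finally, $(\log2)/18>1/26$.
\end{proof}

\section{Discussion and open questions}

\subsection{An exact identity}
The projected facets that cover $S$ in the proof of Lemma~\ref{lem:long}
overlap only where two distinct linear forms agree, so~\eqref{eq:shadow} is an
equality. In other words, deleting one coordinate projects $\M_n$ onto a set of
exactly the same volume. When $n=4$, this set consists of all pairs of
triangles with sides at most $2$ and a common side $x=d_{34}$. Hence
\[
  \vol(\M_4)=\int_0^2\Big(4x-\frac32x^2\Big)^2dx=\frac{136}{15},
\]
in agreement with the value computed by Mascioni~\cite{Mas}.

\subsection{Further questions}
As observed in~\cite{KMPS}, the lower bound on the volume forces
$1-\min_{i,j}d_{ij}\ge(1/3-o(1))n^{-1/2}$ with high probability.
Theorem~\ref{thm:min} therefore determines this quantity up to a factor of
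$O(\log n)$. What is its exact order? We have made no attempt to optimise the
constant $18$, and we do not know whether $n^{-3/2}\log\vol(\M_n)$ converges.

\end{document}
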